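\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\id{\operatorname{id}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\FP{\operatorname{FPdim}}
\newcommand\Vect{\operatorname{Vec}}
\newcommand\one{\mathbf{1}}
\newcommand\Z[1]{\mathbb{Z}_{#1}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fg{\mathfrak{g}}

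\title{Fusion rules do not determine pivotality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a fusion category that has no pivotal structure, yet has the same fusion rules as a unitary fusion category. More generally, every pivotal height is attained by a category with the fusion rules of a unitary one. This answers a question of Shen. Our examples include a pivotal fusion category of rank $14$ with no spherical structure, improving on the previous rank of $192$.
\end{abstract}

\maketitle

\section{Introduction}

The first invariant that one computes for a fusion category is its fusion ring, so it is important to know which properties of the category this ring controls. The existence of a pivotal structure is a natural candidate. The set of pivotal structures, when non-empty, is a torsor over a group that depends only on the fusion ring. Moreover, if a fusion ring has integer Frobenius--Perron dimension, then all of its categorifications are spherical \cite[Propositions 8.23 and 8.24]{ENO}.

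Etingof, Nikshych and Ostrik conjectured that a pivotal structure always exists \cite[Conjecture 2.8]{ENO}. This was recently disproved by Lin and Zheng, with an example of rank $48$ \cite{LZ}. Lin, Wang and Zheng then found a pivotal fusion category with no spherical structure \cite{LWZ}. Shen organised these phenomena by the \textit{pivotal height} $h\in\{0,1,2,\dots,\infty\}$, which is $0$ exactly when a spherical structure exists, and $\infty$ exactly when no pivotal structure exists \cite{Sh}. Shen showed that every height occurs, and that the height is not determined by the rank and the universal grading group.

Whether the fusion rules determine the height is posed as an open question in \cite[Section 10]{Sh}. The same section asks about the least rank $m_r$ of a fusion category of height $r\geq 1$, singles out $m_1$, and records the bounds $2^r\leq m_r\leq 96\cdot 2^r$.

We show that the answer to the first question is negative, and that even a unitary categorification of the fusion rules puts no restriction on the height.

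\begin{theorem}\label{thm:main}
There exist fusion categories over $\mathbb{C}$ of each of the following kinds that have the same fusion rules as a unitary fusion category:
\begin{enumerate}
\item a category with no pivotal structure;
\item for every integer $r\geq 1$, a category of height $r$ and rank $24\cdot 2^r$;
\item a category of height $1$ and rank $14$.
\end{enumerate}
In particular $m_1\leq 14$, and $m_r\leq 24\cdot 2^r$ for all $r\geq 1$.
\end{theorem}

\begin{cor}\label{cor:main}
For every finite set $H\subset\{0,1,2,\dots,\infty\}$ there is a single fusion ring that has a unitary categorification, and also a categorification of height $h$ for each $h\in H$.
\end{cor}

We do not claim that these ranks are minimal, and we do not address the existence of pivotal structures on braided fusion categories.

The strategy of obstructing spherical or pivotal structures by writing an invertible object of dimension $-1$ as a power or a commutator is due to \cite{LWZ,Sh}. There the object is the sign object in the sphericalisation of a category already known not to be pivotal. Our new ingredient is a pair of categories with the same fusion rules, in which the same invertible object is forced to have dimension $1$ in the first, and dimension $-1$ in the second. To make this object a commutator we use the simple current auto-equivalences of \cite{EM}. The proofs do not depend on the examples of \cite{LZ,LWZ}.

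Section~\ref{sec:main} gives the general construction, whose input is a unitary fusion category with a central Ising subcategory. Section~\ref{sec:ex} supplies two inputs from conformal embeddings, and completes the proofs.

\section{Preliminaries}

All fusion categories are over $\mathbb{C}$; see \cite{EGNO} for background. We write $K(\cC)$ for the fusion ring, $\cZ(\cC)$ for the Drinfeld centre, and $c$ for braidings. Two categories have the \textit{same fusion rules} if there is an isomorphism of their fusion rings that matches simple objects. We often omit the symbol $\otimes$.

A \textit{pivotal structure} on $\cC$ is a monoidal natural isomorphism $j:\Id_\cC\to(-)^{**}$. Its dimension function $d:K(\cC)\to\mathbb{C}$ is a ring homomorphism, is non-zero on simple objects, and satisfies $d(X^*)=\overline{d(X)}$ \cite[Section 2]{ENO}. The \textit{slope} of a simple object $X$ is $d(X^*)/d(X)$. The pivotal structure is \textit{spherical} if all slopes are $1$, or equivalently if all dimensions are real. The \textit{height} $h(\cC)$ is the least $r\geq 0$ such that, for some pivotal structure, every slope is a $2^r$-th root of unity. It is $\infty$ if there is no such $r$, which happens exactly when there is no pivotal structure \cite[Theorem A]{Sh}.

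A \textit{grading character} of $\cC$ is a $\mathbb{C}^\times$-valued function $\chi$ on simple objects such that $\chi(Z)=\chi(X)\chi(Y)$ whenever $Z\subset X\otimes Y$. These form the finite group of monoidal automorphisms of $\Id_\cC$. Any two pivotal structures differ by a grading character $\chi$, and their slopes differ by $\chi^{-2}$. Note that $\chi$ is trivial on the summands of $X\otimes X^*$ for every simple $X$.

We call a fusion category \textit{unitary} if it admits a unitary structure. It then has a spherical structure with $d=\FP$. We use two results on unitarity.
\begin{itemize}
\item[(U1)] A connected separable algebra in a unitary fusion category is isomorphic to a Q-system \cite{CGGH}. Hence its category of bimodules is unitary, as is every fusion subcategory of that category.
\item[(U2)] A monoidal auto-equivalence of a unitary fusion category is isomorphic to a unitary one, and monoidal natural isomorphisms between unitary auto-equivalences are unitary \cite{Re}. Hence the crossed product of a unitary fusion category by an action of a finite group is unitary.
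\end{itemize}

Finally we recall de-equivariantisation; see \cite[Section 4]{DGNO} and \cite[Section 3]{DMNO}. Let $\cE$ be a fusion category. Let $t\in\cZ(\cE)$ be an invertible object with $c_{t,t}=\id$, which has the same order $m$ in $\cZ(\cE)$ as in $\cE$. Then $B=\bigoplus_{k=0}^{m-1}t^k$ is a commutative separable algebra in $\cZ(\cE)$. The $B$-modules in $\cE$ form a fusion category $\cE/t$, which is a fusion subcategory of the category of $B$-bimodules. The free module functor $F:\cE\to\cE/t$ is monoidal, and every simple module is a summand of a free one. There are isomorphisms $\varphi_k:F(t^k)\to\one$, and the maps $u\mapsto(\varphi_k\otimes\id)\circ F(u)$ give an isomorphism
\begin{equation}\label{eq:hom}
\bigoplus_{k=0}^{m-1}\Hom_\cE(X,t^k\otimes Y)\cong\Hom_{\cE/t}(F(X),F(Y)).
\end{equation}
In particular, if $t$ permutes the simple objects in orbits of length $m$, then $K(\cE/t)=K(\cE)/(t-1)$, with the orbits as basis. Local $B$-modules in $\cZ(\cE)$ are objects of $\cZ(\cE/t)$, and $F$ lifts to a braided functor from the centraliser of $t$ in $\cZ(\cE)$ to $\cZ(\cE/t)$.

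\begin{lemma}\label{lem:descent}
A pivotal structure on $\cE$ with $d(t)=1$ induces a pivotal structure on $\cE/t$ with $d(F(X))=d(X)$.
\end{lemma}
\begin{proof}
Consider the isomorphisms $F(j_X):F(X)\to F(X^{**})\cong F(X)^{**}$. They are compatible with tensor products, are natural for the morphisms $F(u)$, and have trace $d(X)$. Transporting $F(j_{t^k})$ along $\varphi_k$ gives a scalar on $\one$. This scalar equals its own trace, which is $d(t)^k=1$. So our isomorphisms are also natural for $\varphi_k$, and hence for $\varphi_k\otimes\id$. By \eqref{eq:hom} they are natural for all morphisms between free modules. They therefore restrict to direct summands, and define a pivotal structure on $\cE/t$.
\end{proof}

\section{Main Results}\label{sec:main}

Throughout this section $\cC$ is a unitary fusion category with a \textit{central Ising subcategory}. By this we mean a fusion subcategory $\cI$ with simple objects $\one,\psi,\sigma$ and fusion rules
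\[
\psi^2=\one,\qquad \psi\sigma=\sigma\psi=\sigma,\qquad \sigma^2=\one+\psi,
\]
together with a lift of the inclusion to a monoidal functor $\cI\to\cZ(\cC)$. The lift makes $\cI$ braided. As in every braided Ising category \cite[Appendix B]{DGNO}, we have $c_{\psi,\psi}=-\id$ and $c_{\sigma,\psi}c_{\psi,\sigma}=-\id$, and $c_{\sigma,\sigma}^2$ has eigenvalues $\pm\eta$ for a primitive $8$-th root of unity $\eta$.

We first observe that $\cI$ acts freely on $\cC$.

\begin{lemma}\label{lem:free}
There are simple objects $X_1=\one,X_2,\dots,X_\ell$ such that the objects $X_i$, $\psi X_i$, $\sigma X_i$ list the simple objects of $\cC$ without repetition.
\end{lemma}
\begin{proof}
For $X$ simple, $\End(\sigma X)\cong\Hom(X,X\oplus\psi X)$. So $\sigma X$ is simple if and only if $\psi X\not\cong X$. In that case $X,\psi X,\sigma X$ are distinct, as only the last is fixed by $\psi$, and they span an indecomposable $\cI$-module subcategory. If instead $\psi X\cong X$, then $\sigma X=X'\oplus X''$ with $X',X''$ simple, and $\sigma X'\oplus\sigma X''\cong X\oplus X$. Thus $X\cong\sigma X'$ lies in such a triple as well.
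\end{proof}

Fix a field automorphism $\gamma$ of $\mathbb{C}$ with $\gamma(\eta)=-\eta$. It fixes $\sqrt{-1}$ and negates $\sqrt2$. Set $\cC_+:=\cC$, and let $\cC_-$ be the Galois conjugate of $\cC$ by $\gamma$. We use the same names for corresponding objects, and write $\cI_\pm\subset\cC_\pm$ for the Ising subcategories. We equip $\cC_\pm$ with the spherical structures whose dimension functions are $\FP$ and $\gamma\circ\FP$, so that $d(\sigma)=\pm\sqrt2$.

The central object $t=\psi\boxtimes\psi$ of $\cC\boxtimes\cC_\pm$ has order $2$, trivial self-braiding, and dimension $1$. We define
\[
\cP_\pm:=(\cC\boxtimes\cC_\pm)/t
\qquad\text{and}\qquad
\cQ_\pm:=(\cI\boxtimes\cI_\pm)/t\subset\cP_\pm .
\]
The category $\cP_+$ is unitary by (U1). By \eqref{eq:hom}, the functor $F$ embeds each of the two factors $\cC$ and $\cC_\pm$ as a fusion subcategory of $\cP_\pm$. Write $f=F(\psi\boxtimes\one)$, $\sigma_1=F(\sigma\boxtimes\one)$ and $\sigma_2=F(\one\boxtimes\sigma)$.

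\begin{lemma}\label{lem:Q}
For either sign, $\cQ_\pm$ has six simple objects $\one,s,s^2,s^3,\sigma_1,\sigma_2$, where $s$ is invertible of order $4$ and $s^2=f$. Its fusion rules are commutative, with
\[
\sigma_1^2=\sigma_2^2=\one+s^2,\qquad \sigma_1\sigma_2=s+s^3,\qquad s\sigma_1=\sigma_2,\qquad s\sigma_2=\sigma_1 .
\]
Moreover $s$ lifts to an object of order $4$ in $\cZ(\cP_\pm)$, whose self-braiding $q$ is a primitive $8$-th root of unity.
\end{lemma}
\begin{proof}
On the nine simple objects of $\cI\boxtimes\cI_\pm$, the object $t$ has four orbits of length two, and it fixes $\sigma\boxtimes\sigma$. By \eqref{eq:hom} the four orbits give the simple objects $\one,f,\sigma_1,\sigma_2$, while $F(\sigma\boxtimes\sigma)=s\oplus s'$ is a sum of two further distinct simple objects. These are invertible, since their Frobenius--Perron dimensions add up to $2$.

Both $\psi\boxtimes\one$ and $\sigma\boxtimes\sigma$ centralise $t$. So $\one,f,s,s'$ are local modules, and the pointed subcategory that they span lifts to $\cZ(\cP_\pm)$. Because $\gamma(\eta)=-\eta$, the squared self-braiding of $\sigma\boxtimes\sigma$ has eigenvalues $\pm\eta^2$ for both choices of sign. Hence $q^2=\pm\eta^2$, and $q^4=-1$. As $q^4$ is the double braiding of $s^2$ with $s$, we get $s^2\not\cong\one$. So the group $\{\one,f,s,s'\}$ is cyclic, with $f=s^2$ and $s'=s^3$.

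The products of the $\sigma_i$ are obtained by applying $F$. The products of $s$ with the $\sigma_i$ then follow from Frobenius reciprocity.
\end{proof}

\begin{lemma}\label{lem:rules}
The categories $\cP_+$ and $\cP_-$ have rank $6\ell^2$ and the same fusion rules. The isomorphism $K(\cP_+)\cong K(\cP_-)$ can be chosen to send $s$ to $s$, and $F(X\boxtimes Y)$ to $F(X\boxtimes Y)$ for all $X,Y$.
\end{lemma}
\begin{proof}
Put $X_{ij}=F(X_i\boxtimes X_j)$. For $a,a'\in\cI\boxtimes\cI_\pm$, Lemma~\ref{lem:free} and \eqref{eq:hom} give
\[
\dim\Hom\big(F(a)X_{ij},F(a')X_{kl}\big)=\delta_{ik}\delta_{jl}\dim\Hom\big(F(a),F(a')\big).
\]
So the faithful functors $-\otimes X_{ij}:\cQ_\pm\to\cP_\pm$ are full, and have pairwise orthogonal images. Every free module is a sum of objects $F(a)X_{ij}$. Hence the objects $xX_{ij}$, with $x$ simple in $\cQ_\pm$, list the simple objects of $\cP_\pm$ without repetition.

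The subring $K(\cQ_\pm)$ commutes with each $X_{ij}$. For $\sigma_1$ and $\sigma_2$ this holds because $\cI$ is central in $\cC$, and for $s$ it holds by Lemma~\ref{lem:Q}. Write $X_iX_k=\sum_u\mu_{ik}^uX_u$ with $\mu_{ik}^u\in K(\cI)$. Then
\[
(xX_{ij})(yX_{kl})=\sum_{u,v}x\,y\,F(\mu_{ik}^u\boxtimes\mu_{jl}^v)\,X_{uv}.
\]
By Lemma~\ref{lem:Q}, neither the ring $K(\cQ_\pm)$ nor the homomorphism $F:K(\cI)\otimes K(\cI)\to K(\cQ_\pm)$ depends on the sign. So neither does this formula.
\end{proof}

The two categories are distinguished by the dimension of $s$.

\begin{lemma}\label{lem:dim}
The category $\cP_\pm$ has a spherical structure with $d(s)=\pm1$. If $\cC$ has no non-trivial grading characters, then $d(s)=\pm1$ for every pivotal structure on $\cP_\pm$. In both statements the sign is that of the subscript.
\end{lemma}
\begin{proof}
Suppose that a pivotal structure on $\cP_\pm$ has $d(\sigma_1)=\sqrt2$ and $d(\sigma_2)=\pm\sqrt2$. Then $d(s)+d(s)^{-1}=\pm2$ by Lemma~\ref{lem:Q}, and so $d(s)=\pm1$.

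This applies to the pivotal structure given by Lemma~\ref{lem:descent}. For this structure every simple object $xX_{ij}$ has real dimension, so it is spherical.

If $\cC$ has no non-trivial grading characters, then neither does $\cC_-$, and both categories have a unique pivotal structure. Any pivotal structure on $\cP_\pm$ restricts to these on the two factors, so the first paragraph applies to it.
\end{proof}

We now make $s$ into a commutator. Let $\cE_\pm=\cP_\pm\boxtimes\Vect_{\Z8}$, with its evident $\Z8$-grading, and let $a\in\Vect_{\Z8}$ be the simple object of degree $1$. The quadratic form of the pointed braided category generated by $s$ pulls back to the form $k\mapsto q^{k^2}$ on $\Z8$. Since $q^8=1$, this is the quadratic form of $\Vect_{\Z8}$ with trivial associator and braiding $q^{kl}$. A homomorphism that preserves quadratic forms lifts to a braided functor \cite[Section 8.4]{EGNO}. We therefore have objects $s_k\cong s^k$ for $k\in\Z8$, and isomorphisms
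\[
m_{k,l}:s_k\otimes s_l\to s_{k+l}\qquad\text{in }\cZ(\cP_\pm)\subset\cZ(\cE_\pm),
\]
which form an associative and unital product.

For $X,Y\in\cE_\pm$ of degrees $k,l$, set $T(X):=s_k\otimes X$, and define
\[
\tau_{X,Y}:\ s_k\,X\,s_l\,Y\longrightarrow s_k\,s_l\,X\,Y\xrightarrow{\ m_{k,l}\otimes\id\ }s_{k+l}\,X\,Y,
\]
where the first arrow is given by the half-braiding of $s_l$. These are the structure maps of the simple current auto-equivalences in \cite[Section 3]{EM}. There the category is modular and the grading comes from the braiding, so we check that the construction also works here.

\begin{lemma}\label{lem:T}
The pair $(T,\tau)$ is a monoidal auto-equivalence of $\cE_\pm$. There is a positive integer $M$ such that, for both signs, $\Z{M}$ acts on $\cE_\pm$ with a generator acting by $T$.
\end{lemma}
\begin{proof}
The object $s_k$ is invertible of degree $0$, so $T$ restricts to an auto-equivalence of each graded component. Let $X,Y,Z$ have degrees $k,l,p$, and consider the two composites
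\[
s_k\,X\,s_l\,Y\,s_p\,Z\to s_{k+l+p}\,X\,Y\,Z
\]
in the coherence axiom for $\tau$. A half-braiding past $X\otimes Y$ is the composite of the half-braidings past $Y$ and past $X$. Also $m_{l,p}$ commutes with the half-braidings past $X$, as it is a morphism in the centre. So each composite first moves $s_l$ past $X$, and $s_p$ past $Y$ and $X$, and then multiplies $s_k,s_l,s_p$ in one of the two possible ways. They agree because $m$ is associative.

The group of monoidal auto-equivalences of a fusion category is finite \cite[Theorem 2.31]{ENO}, so we can choose $M$ with $T^M\cong\Id$ for both signs. The obstruction to an action of $\Z{M}$ lies in $H^3(\Z{M},\Gamma)$, where $\Gamma$ is the finite group of monoidal automorphisms of the identity functor. It is compatible with inflation. The direct limit of these cohomology groups under inflation is $H^3(\widehat{\mathbb{Z}},\Gamma)=0$. Hence both obstructions vanish once $M$ is replaced by a suitable multiple.
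\end{proof}

\begin{prop}\label{prop:inf}
Suppose $\cC$ has no non-trivial grading characters. Then the crossed products $\cN_\pm:=\cE_\pm\rtimes\Z{M}$ have the same fusion rules, $\cN_+$ is unitary, and $\cN_-$ has no pivotal structure.
\end{prop}
\begin{proof}
The simple objects of $\cN_\pm$ are $Xa^kb^l$, with $X$ simple in $\cP_\pm$, $k\in\Z8$ and $l\in\Z{M}$. In the fusion ring $a$ and $b$ commute with $K(\cP_\pm)$, and
\[
a^8=b^M=\one,\qquad bab^{-1}=T(a)=sa .
\]
So the fusion rules agree by Lemma~\ref{lem:rules}. The category $\cN_+$ is unitary by (U2).

If $\cN_-$ had a pivotal structure, then applying its dimension function to the last relation would give $d(s)=1$. Restricting to $\cP_-$ would then contradict Lemma~\ref{lem:dim}.
\end{proof}

For finite heights we adjoin a root of $s$, by a variant of the diagonal condensation of \cite{Sh}. As $s$ has non-trivial self-braiding, we have to compensate with a $3$-cocycle.

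\begin{prop}\label{prop:root}
For each $n\geq1$ there are fusion categories $\cR_\pm^n\supset\cP_\pm$ with
\[
K(\cR_\pm^n)=K(\cP_\pm)[g]/(g^n-s),
\]
whose simple objects are the $Xg^k$, with $X$ simple in $\cP_\pm$ and $0\leq k<n$. They have the following properties.
\begin{enumerate}
\item The categories $\cR_+^n$ and $\cR_-^n$ have the same fusion rules, and $\cR_+^n$ is unitary.
\item The category $\cR_-^n$ has a pivotal structure in which $Xg^k$ has slope $e^{-2\pi ik/n}$.
\item If $\cC$ has no non-trivial grading characters and $n=2^r$, then $h(\cR_-^n)=r$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the description of the twisted double of a cyclic group \cite{CGR}. For integers $m\geq1$ and $p$, there is a $3$-cocycle $\omega$ on $\Z{m}$ such that $\cZ(\Vect_{\Z{m}}^\omega)$ is pointed, with group of simple objects and self-braidings
\[
\mathbb{Z}^2/\langle(m,-2p),(0,m)\rangle,
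\qquad
(x,y)\mapsto\exp\Big(2\pi i\Big(\frac{px^2}{m^2}+\frac{xy}{m}\Big)\Big).
\]
The forgetful functor sends $(x,y)$ to $v^x$, where $v$ generates $\Vect_{\Z{m}}^\omega$.

Choose an integer $y$ with $e^{2\pi iy/8}=q^{-1}$, and take $m=4n$ and $p=-2y$. The object $z=(n,y)$ has order $4$, lies over $v^n$, and has self-braiding $e^{2\pi iy/8}$. So $t'=s^{-1}\boxtimes z$ is a central object of $\cP_\pm\boxtimes\Vect_{\Z{4n}}^\omega$ of order $4$ with trivial self-braiding, and all of its orbits on simple objects have length $4$. Define
\[
\cR_\pm^n:=(\cP_\pm\boxtimes\Vect_{\Z{4n}}^\omega)/t',
\]
and let $g$ be the image of $v$. The embedding of $\cP_\pm$ and the description of the fusion ring follow from \eqref{eq:hom}. The cocycle $\omega$ may depend on the sign, but by Lemma~\ref{lem:rules} the fusion ring does not. Together with (U1) this proves (1).

Give $\cP_-$ the spherical structure of Lemma~\ref{lem:dim}, and give $\Vect_{\Z{4n}}^\omega$ the pivotal structure with $d(v)=e^{\pi i/n}$. Then $d(t')=1$. By Lemma~\ref{lem:descent} we get a pivotal structure on $\cR_-^n$ with $d(Xg^k)=d(X)e^{\pi ik/n}$, where $d(X)$ is real. This proves (2).

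Under the hypotheses of (3), Lemma~\ref{lem:dim} shows that every pivotal structure has $d(g)^{2^r}=d(s)=-1$. So the slope $d(g)^{-2}$ of $g$ has order exactly $2^r$. Thus the height is at least $r$, and it is at most $r$ by (2).
\end{proof}

\begin{rmk}
Tensoring a category with a Galois conjugate of itself is a familiar way to lose unitarity without changing fusion rules. What needs care here is the splitting of $\sigma\boxtimes\sigma$ after de-equivariantisation. Had we taken $\gamma(\eta)=\eta^3$, which also negates $\sqrt2$, then $s$ would have order $2$ in $\cP_-$, and the fusion rules would tell $\cP_+$ and $\cP_-$ apart.
\end{rmk}

\section{Examples}\label{sec:ex}

It remains to find categories $\cC$ to which Section~\ref{sec:main} applies. Let $\fg$ be $\mathfrak{sp}_6$ or $\mathfrak{sl}_4$. Both have dual Coxeter number $4$ and odd dimension $N$, equal to $21$ and $15$ respectively. Let $\cB$ be the category of level $4$ integrable representations of $\widehat{\fg}$, which is a unitary modular category \cite{BK,We}. It is faithfully graded by the weight lattice $\Lambda$ modulo the root lattice. Normalise long roots to have squared length $2$, let $L$ be the lattice that they span, and let $\rho$ be the Weyl vector. Then \cite[Section 3.3]{BK}
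\begin{equation}\label{eq:weyl}
\begin{aligned}
\FP(V_\lambda)&=\prod_{\alpha>0}\frac{\sin(\pi(\lambda+\rho,\alpha)/8)}{\sin(\pi(\rho,\alpha)/8)},\\
\FP(\cB)^{-1/2}&=|\Lambda/8L|^{-1/2}\prod_{\alpha>0}2\sin\frac{\pi(\rho,\alpha)}{8}.
\end{aligned}
\end{equation}

The adjoint representation gives a conformal embedding of $\fg$ at level $4$ into $\mathfrak{so}_N$ at level $1$. Hence the vacuum module of the latter is a connected \'etale algebra $A\in\cB$, whose category of local modules is the Ising category $\cI$ of level $1$ representations of $\widehat{\mathfrak{so}}_N$; see \cite{HKL} and \cite[Section 6]{DMNO}. Here $\psi$ is the vector module and $\sigma$ is the spinor module. Let $\cM$ be the fusion category of all $A$-modules, and let $G:\cB\to\cM$ be the free module functor. Then $\cM$ is unitary by (U1), and $\cI$ is a central Ising subcategory of $\cM$ \cite[Corollary 3.30]{DMNO}. We need three further facts.

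\begin{itemize}
\item[(a)] By \cite[Section 3]{DMNO} we have $\FP(\cM)=\FP(\cB)/\FP(A)$ and $4=\FP(\cI)=\FP(\cB)/\FP(A)^2$. So $\FP(\cM)=2\FP(\cB)^{1/2}$.

\item[(b)] The $\fg$-weights of $A$ and of $\psi$ lie in the root lattice, and those of $\sigma$ are congruent to $\rho$. So $\cM$ inherits the faithful grading of $\cB$, with $\psi$ in degree $0$ and $\sigma$ in the degree of $\rho$. All graded components have the same Frobenius--Perron dimension.

\item[(c)] The lowest energy space of the vector module is $\fg$, so $\psi\subset G(\fg)$. The object $\fg$ has conformal weight $\frac12$, so it does not occur in $A$, and $\one\not\subset G(\fg)$. Moreover $\dim\End(G(\fg))$ is at most $2$ for $\mathfrak{sp}_6$, and at most $3$ for $\mathfrak{sl}_4$.
\end{itemize}

To see the last claim, note that $\End(G(\fg))\cong\Hom_\cB(\fg\otimes\fg,A)$. Every summand of $\fg\otimes\fg$ has conformal weight at most $\frac54$, the value at twice the highest root. So only the summands of $A$ of conformal weight $0$ or $1$ contribute. These are $\one$ and the summands of $\mathfrak{so}_N/\fg=(\bigwedge^2\fg)/\fg$. This quotient is the irreducible representation of dimension $189$ for $\mathfrak{sp}_6$, and the sum of a dual pair of irreducible representations of dimension $45$ for $\mathfrak{sl}_4$. Each of these occurs once in the classical tensor square of $\fg$, and hence at most once in the fusion product.

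\subsection*{$\mathfrak{sp}_6$ at level 4}

In the usual coordinates $\Lambda=\mathbb{Z}^3$, $L=2\mathbb{Z}^3$, and the inner product is half the dot product. The highest root is $(2,0,0)$, and $\rho=(3,2,1)$ lies in the root lattice. The grading group is $\Z2$. We let $\cC$ be the degree $0$ component of $\cM$, which contains $\cI$ by (b).

Put $\kappa=\cot\frac{\pi}{16}$, so that $\kappa^2=1+(2+2\sqrt2)\kappa$. From \eqref{eq:weyl} and (a) we get
\[
\FP(\cC)=\frac{4}{\sin^2(\pi/16)}=4+4\kappa^2
\]
and
\[
\FP(\fg)=\cot\tfrac{\pi}{16}\,\cot\tfrac{\pi}{8}\,\tan\tfrac{3\pi}{16}=1+\sqrt2\,\kappa .
\]
By (c) we have $G(\fg)=\psi\oplus W$, with $W$ simple of dimension $\sqrt2\,\kappa$. By Lemma~\ref{lem:free}, $W$ lies in a triple $\{X,\psi X,\sigma X\}$, and this triple contributes $4\FP(X)^2$ to $\FP(\cC)$. If $W$ were $X$ or $\psi X$, the contribution would be $8\kappa^2$, which is too large. So $W=\sigma X$ and $\FP(X)=\kappa$. This triple and $\cI$ now account for all of $\FP(\cC)$. Hence $\cC$ has rank $6$, and $\ell=2$.

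By Frobenius reciprocity neither $\psi$ nor $\sigma$ occurs in $X\otimes X^*$. So $XX^*=\one+\mu X$, where $\mu$ is an object of $\cI$ of dimension $\kappa-\kappa^{-1}=2+2\sqrt2$. This forces
\[
XX^*=\one+\alpha X+\beta\,\psi X+2\,\sigma X,\qquad \alpha+\beta=2 .
\]
Let $\chi$ be a grading character of $\cC$. Then $\chi(\psi)=1$, since $\psi\subset\sigma\otimes\sigma^*$. The displayed formula then gives $\chi(X)=1$ and $\chi(\sigma X)=1$. So $\chi$ is trivial.

Thus $\cP_\pm$ has rank $24$, and Propositions~\ref{prop:inf} and~\ref{prop:root} prove parts (1) and (2) of Theorem~\ref{thm:main}.

Corollary~\ref{cor:main} follows. For each non-zero $h\in H$, choose a category of height $h$ and a unitary category with the same fusion rules. The Deligne product of the unitary categories is unitary, and so has height $0$. Replacing the factor indexed by $h$ with its partner leaves the fusion rules unchanged. It produces a category of height $h$, because pivotal structures restrict to the factors, and a product of pivotal structures is a pivotal structure.

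\subsection*{$\mathfrak{sl}_4$ at level 4}

Here we take $\cC=\cM$, the well-known exceptional quantum subgroup of $SU(4)$ at level $4$. It is graded by $\Z4$, with $\sigma$ in degree $2$. So it has non-trivial grading characters, and Proposition~\ref{prop:root}(3) does not apply. Instead we use the grading to cut out a small subcategory of $\cR_\pm^2$.

From \eqref{eq:weyl} we get $\FP(\cB)^{1/2}=16+8\sqrt2$ and $\FP(\fg)=3+2\sqrt2$. So each graded component of $\cC$ has dimension $8+4\sqrt2$. We determine the components of degree $0$ and $1$.

Write $G(\fg)=\psi\oplus W$. By (c), $W$ is a sum of at most two simple objects, which are distinct from each other and from $\one$ and $\psi$. Their dimensions add up to $2+2\sqrt2$. So the squares of their dimensions add up to at least $6+4\sqrt2$, with equality only if there are two summands of equal dimension. As $\one$ and $\psi$ leave exactly $6+4\sqrt2$ in degree $0$, equality holds, and there are no other simple objects of degree $0$. Let $Y$ be a summand of $W$. It is not fixed by $\psi$, by Lemma~\ref{lem:free} and the fact that $(1+\sqrt2)/\sqrt2$ is not an algebraic integer. So the simple objects of degree $0$ are
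\[
\one,\quad\psi,\quad Y,\quad\psi Y,\qquad\text{with }\FP(Y)=1+\sqrt2 .
\]

Let $V$ be the image under $G$ of the defining representation. It has degree $1$, and $V\otimes V^*=\one\oplus G(\fg)$. By (c), $V$ is simple and fixed by $\psi$, and $\FP(V)^2=4+2\sqrt2$. By Lemma~\ref{lem:free} we can write $V=\sigma U^*$, with $U$ simple and $\psi U\not\cong U$. Then $U$ has degree $1$, and $\FP(U)^2=2+\sqrt2$. Counting dimensions, the simple objects of degree $1$ are
\[
U,\quad\psi U,\quad V .
\]

Since $\psi\boxtimes\psi$ has degree $(0,0)$, the category $\cP_\pm$ is graded by $\Z4\times\Z4$, with $s$ in degree $(2,2)$. The isomorphism of Lemma~\ref{lem:rules} respects this grading. In $\cR_\pm^2$ we have $g^2=s$, and we define
\[
\cD_\pm:=(\cP_\pm)_{(0,0)}\ \oplus\ g^{-1}\otimes(\cP_\pm)_{(1,1)}\ \subset\ \cR_\pm^2 .
\]
We call the two summands even and odd. The product of two odd objects lies in $s^{-1}\otimes(\cP_\pm)_{(2,2)}=(\cP_\pm)_{(0,0)}$. So $\cD_\pm$ is closed under tensor products, and is a $\Z2$-graded fusion subcategory. The categories $\cD_+$ and $\cD_-$ have the same fusion rules, and $\cD_+$ is unitary.

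The object $\psi\boxtimes\psi$ acts freely on the $16$ simple objects of $\cC\boxtimes\cC_\pm$ of degree $(0,0)$, so there are $8$ even simple objects. Among the $9$ simple objects of degree $(1,1)$ it fixes only $V\boxtimes V$, whose image splits in two. So there are $4+2=6$ odd simple objects, and $\cD_\pm$ has rank $14$.

By Proposition~\ref{prop:root}(2), $\cD_-$ has a pivotal structure with slope $1$ on even simple objects and $-1$ on odd ones. To see that every pivotal structure has these slopes, it is enough to show that each grading character $\chi$ of $\cD_-$ satisfies $\chi^2=1$.

The odd simple object $g^{-1}F(V\boxtimes U)$ is fixed by $f$, so $\chi(f)=1$. The object $Y\otimes Y^*$ has irrational dimension, so it contains $Y$ or $\psi Y$. As $f\cong F(\psi\boxtimes\one)\cong F(\one\boxtimes\psi)$, it follows that $\chi$ is trivial on $F(Y\boxtimes\one)$ and on $F(\one\boxtimes Y)$. These two objects and $f$ generate the even part, so $\chi$ is trivial on all even simple objects. The square of any simple object is even, and hence $\chi^2=1$.

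Therefore $h(\cD_-)=1$. This proves part (3), and completes the proof of Theorem~\ref{thm:main}.

\end{document}
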